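\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionH}{Assumption H}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Sharp Singularity Threshold for Fluctuations\\ of Sequential Interacting Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

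\begin{document}
\maketitle

\begin{abstract}
We consider diffusions in which each particle is driven by the empirical measure of the particles with smaller labels. For smooth bounded kernels, Wang and Zhao proved that the fluctuations converge to a Gaussian hierarchy with logarithmic weights. We prove this central limit theorem without smoothness. It holds for all bounded measurable coefficients. For $d\ge2$ it also holds for all kernels in $L^{3d/(2d+1)}+L^\infty$ and every solution with bounded conditional densities. Such solutions exist when the initial density is bounded and the divergence of the kernel is bounded below. This covers the planar Biot--Savart kernel and the repulsive Coulomb kernel in dimensions two and three. Convergence takes place in $C([0,T];H^{-\beta})$ for the full range $\beta>d/2$. The integrability exponent is sharp in every dimension $d\ge4$: singularities $o(|x|^{-(2d+1)/3})$ are allowed, whereas the theorem fails for a kernel with nonnegative divergence and singularity $O(|x|^{-(2d+1)/3})$.
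\end{abstract}

\section{Introduction and main results}

The empirical measure of $N$ weakly interacting diffusions approximates the solution of a nonlinear Fokker--Planck equation. For a regular interaction, the error has order $N^{-1/2}$ and is asymptotically Gaussian \cite{Sz,FM}. A singular interaction creates a second error, caused by close encounters of two particles. We ask how singular the interaction may be before the second error reaches the size of the first.

We study this question for the sequential approximation of Du--Jiang--Li \cite{DJL},
\begin{equation}\label{eq:sys}
\dd X^i_t=\big(b(t,X^i_t)+K\mu^{i-1}_t(X^i_t)\big)\dd t+\dd B^i_t,\qquad
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad \mu^0=0,
\end{equation}
on $[0,T]$, where $K\gamma_t(x)=\int K(t,x,y)\gamma_t(\mathrm dy)$. The $B^i$ are independent Brownian motions in $\R^d$, and the $X^i_0$ are i.i.d.\ with law $\bar\rho_0$. The McKean--Vlasov limit is
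\begin{equation}\label{eq:mv}
\dd\bar X_t=V_t(\bar X_t)\dd t+\dd B_t,\qquad V_t=b(t,\cdot)+K\bar\rho_t,\qquad \bar\rho_t=\mathrm{Law}(\bar X_t).
\end{equation}
Wang and Zhao \cite{WZ} introduced the fields
\[
Y^{N,n}_t=\frac1{\sqrt N}\sum_{i=1}^Nh_n(i/N)(\delta_{X^i_t}-\bar\rho_t),\qquad h_n(u)=\frac{(\log(1/u))^n}{n!},\qquad n\ge0.
\]
For smooth coefficients they proved joint convergence to a linear hierarchy in which level $n$ is driven by level $n+1$. We replace their hypotheses by the following ones. Set
\[
p=\frac{3d}{2d+1},\qquad \sigma=\frac dp=\frac{2d+1}3 .
\]

\begin{assumptionH}
The functions $b$ and $K$ are Borel, $b$ is bounded, and one of the following holds.
\begin{enumerate}
\item[\textup{(H1)}] $d\ge1$, $K$ is bounded, and $\bar\rho_0$ is arbitrary.
\item[\textup{(H2)}] $d\ge2$, $\bar\rho_0$ has a bounded density, and $|K-K_0|(t,x,y)\le k(x-y)$, where $K_0$ is a bounded Borel kernel and
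\begin{equation}\label{eq:tail}
|\{k>\lambda\}|=o(\lambda^{-p})\qquad\text{as }\lambda\to\infty.
\end{equation}
\end{enumerate}
\end{assumptionH}

Condition \eqref{eq:tail} holds if $k\in L^p$. It also holds if $k$ is bounded away from the origin and $k(x)=o(|x|^{-\sigma})$ there. We write (H2$'$) for (H2) with $O(\lambda^{-p})$ in place of $o(\lambda^{-p})$. For kernels this singular, the class of solutions must be specified. Let $\F_i$ be generated by the whole paths $X^1,\dots,X^i$, and put $\nu^i_t=\mathrm{Law}(X^i_t\mid\F_{i-1})$.

\begin{definition}
A weak solution of \eqref{eq:sys} is \emph{admissible} if, for every $i$, the variable $X^i_0$ is independent of $\F_{i-1}$ and $B^i$ is a Brownian motion for the filtration generated by $\F_{i-1}$ and $(X^i_s)_{s\le t}$. Under (H2) or (H2$'$) we also require a constant $M$ such that $\nu^i_t\le M\dd x$ almost surely, for all $i$ and $t$.
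\end{definition}

\begin{remark}
Under (H1) the system has a unique solution, and it is admissible. Under (H2$'$), Proposition~\ref{prop:exist} constructs an admissible solution whenever
\begin{equation}\label{eq:div}
K=K'+K'',\qquad |K'(t,x,y)|\le k'(x-y),\qquad \dv_xK''(t,\cdot,y)\ge-C
\end{equation}
for all $t,y$. Here $k'\in L^{r}+L^\infty$ for some $r>d$, and the divergence is distributional. Examples satisfying \eqref{eq:tail} and \eqref{eq:div} are the planar kernels $x^\perp/|x|^{s+1}$ with $0\le s<5/3$, and the repulsive Riesz kernels $x/|x|^{s+1}$ with $0\le s\le d-1$ and $s<\sigma$. They include the Biot--Savart kernel, and the Coulomb kernel for $d=2,3$. For these examples and Lipschitz $b$, the admissible solution is the unique strong solution.
\end{remark}

\paragraph{Origin of the exponent.}
The following heuristic is not used in the proofs. Suppose that $|K|\approx|x|^{-s}$ with $s>1$. Each of $N$ predecessors exerts a force $|x|^{-s}/N$, which dominates diffusion at distances below $r=N^{-1/(s-1)}$. At such distances the density of the new particle differs from $\bar\rho$ at order one. The mean drift can therefore be wrong by $\int_{|x|<r}|K|\approx N^{-(d-s)/(s-1)}$. This equals $N^{-1/2}$ exactly when $s=\sigma$.

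\paragraph{The limiting hierarchy.}
For $\varphi\in C_c^\infty(\R^d)$, put
\[
L_t\varphi=\tfrac12\Delta\varphi+V_t\cdot\nabla\varphi,\qquad
\mathcal K_t\varphi(y)=\int\nabla\varphi(x)\cdot K(t,x,y)\,\bar\rho_t(\mathrm dx).
\]
These functions are bounded but need not be continuous. We therefore let the limit fields act on bounded Borel functions. The data are independent centered Gaussian families $(Y^n_0)$ and $(\mathcal M^n)$ with the covariances found in \cite{WZ}:
\begin{align*}
\E\big[\langle Y^n_0,\varphi\rangle\langle Y^{n'}_0,\psi\rangle\big]&=\binom{n+n'}n\big(\langle\bar\rho_0,\varphi\psi\rangle-\langle\bar\rho_0,\varphi\rangle\langle\bar\rho_0,\psi\rangle\big),\\
\E\big[\mathcal M^n_t(\varphi)\mathcal M^{n'}_{t'}(\psi)\big]&=\binom{n+n'}n\int_0^{t\wedge t'}\langle\bar\rho_s,\nabla\varphi\cdot\nabla\psi\rangle\dd s .
\end{align*}

\begin{definition}\label{def:hier}
A \emph{solution of the logarithmic hierarchy} is a family of linear maps $\varphi\mapsto\langle Y^n_t,\varphi\rangle$ from the bounded Borel functions to $L^2(\Omega)$ with the following properties.
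\begin{enumerate}
\item[(i)] Each map is continuous under bounded pointwise convergence. Its norm is at most $C_*^{n+1}$, for some $C_*$ independent of $n$ and $t$.
\item[(ii)] For $\varphi\in C_c^\infty$, the map $t\mapsto\langle Y^n_t,\varphi\rangle$ is continuous in $L^2(\Omega)$, and
\begin{equation}\label{eq:hier}
\langle Y^n_t,\varphi\rangle=\langle Y^n_0,\varphi\rangle+\int_0^t\big(\langle Y^n_s,L_s\varphi\rangle+\langle Y^{n+1}_s,\mathcal K_s\varphi\rangle\big)\dd s+\mathcal M^n_t(\varphi).
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumption~H hold. The logarithmic hierarchy has a unique solution. It is centered Gaussian and adapted to the filtration generated by the data. For every $\beta>d/2$, each $Y^n$ has a version in $E_\beta=C([0,T];H^{-\beta}(\R^d))$, and for every admissible solution of \eqref{eq:sys},
\[
(Y^{N,n})_{n\ge0}\Rightarrow(Y^n)_{n\ge0}\qquad\text{in }E_\beta^{\mathbb N_0}.
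\]
Moreover, any finite family of variables $\langle Y^{N,n}_t,\varphi\rangle$ with bounded Borel $\varphi$ converges jointly in law to the corresponding variables $\langle Y^n_t,\varphi\rangle$.
\end{theorem}

The range of $\beta$ is optimal: for $t>0$ the measure $Y^{N,0}_t$ has atoms, so it does not belong to $H^{-d/2}$. The next theorem shows that $o$ cannot be replaced by $O$ in \eqref{eq:tail}. In particular, $p$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $d\ge4$ and let $\bar\rho_0$ be standard Gaussian. There exist $b\in C_b^\infty$, a convolution kernel $K\in C^\infty(\R^d\setminus\{0\})$ with
\[
|K(x)|\le C|x|^{-(2d+1)/3},\qquad\dv K\ge0,
\]
and an admissible solution with the following property. For some $t\le T$ and $\psi\in C_c^\infty$, the sequence $\langle Y^{N,0}_t,\psi\rangle$ is bounded in $L^2(\Omega)$, but its mean does not tend to zero. Hence it does not converge in law to any centered random variable.
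\end{theorem}

We do not determine whether $p$ is optimal for $d=2,3$. The kernel in Theorem~\ref{thm:sharp} is not odd, so a larger range for kernels with symmetry is not excluded.

\paragraph{Comparison with the smooth theory.}
The main theorem of \cite{WZ} assumes $b\in C_b^\infty$ and a convolution kernel in $C_b^\infty\cap L^1$. It gives convergence in a weighted Sobolev space of order $-\beta$, with $\beta>d/2+4$. That convergence follows from case (H1) of Theorem~\ref{thm:main}, so the two limits have the same law. An extension to rough kernels is suggested in \cite[Remark~1.1]{WZ}, at the price of regularity of $\bar\rho$; we assume no smoothness of $\bar\rho$ or $V$. The proof in \cite{WZ} rests on the path-space entropy bound of \cite{WZe}, which controls the squared drift error. Since $p<3/2$, a different estimate is needed here.

\paragraph{Related literature.}
For exchangeable systems, the Girsanov approach to fluctuations goes back to Sznitman \cite{Sz} and Shiga--Tanaka \cite{ST}. Point vortices were treated by Wang--Zhao--Zhu \cite{WZZ}. Quantitative results for vortex and Coulomb interactions appear in \cite{CN,WZc}, and singular kinetic systems are studied in \cite{HZZ}. Shkolnikov and Yeung \cite{SY} treat non-exchangeable systems with balanced column sums, a condition which \eqref{eq:sys} violates.

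Several of our tools are borrowed. Centering each particle at a conditional law comes from \cite{WZe,WZ}, although we condition on whole paths. The operator $\mathsf T_N$ of Section~\ref{sec:clt} is from \cite{WZ}. Linearizing a recursion for empirical measures is standard for urns and stochastic approximation \cite{JMV}. Expansions in powers of the linearized operator were used for interacting Markov chains by Bercu--Del~Moral--Doucet \cite{BDD}. Absorbing a perturbation with small heat potential is the classical Kato-class argument.

\paragraph{Proof strategy.}
Given its predecessors, a particle has a law solving a linear Fokker--Planck equation. Thus $\nu^{N+1}-\bar\rho$ is a linear response to $\mu^N-\bar\rho$, plus the response to the quadratic flux $(K\mu^N-K\bar\rho)(\nu^{N+1}-\bar\rho)$. The main step shows that this flux is $o(N^{-1/2})$ in total variation. We cut the kernel at height $N^{d/(d-p)}$. The part above this height has small integral. For the part below it, the predecessors generate a small heat potential with high probability, which reduces the flux to a product of two martingale sums. The estimate is precise enough to isolate the two-particle contribution, and this gives the counterexample.

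\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} constructs admissible solutions and collects linear estimates. Section~\ref{sec:flux} bounds the quadratic flux. Section~\ref{sec:clt} identifies the limit and proves tightness. Section~\ref{sec:uniq} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation, construct the processes, and study the linearized equation. Here and in Section~\ref{sec:flux}, we assume only (H1) or (H2$'$).

\subsection{Notation}

We write $\|\cdot\|_a$ for the norm of $L^a(\R^d)$, and $\|\cdot\|_1$ also for total variation. For a random measure, $\tn\gamma=(\E\|\gamma\|_1^2)^{1/2}$. A \emph{flow} is a measurable family $(\gamma_t)_{t\le T}$ of signed or vector measures with $\sup_t\|\gamma_t\|_1<\infty$. We set $\E_j=\E[\,\cdot\mid\F_j]$, and $g_\tau$ is the centered Gaussian density with covariance $\tau I$.

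Under (H2$'$), we move a bounded part of the kernel into $K_0$ and assume $|\{k>0\}|<\infty$. Then $k\in L^a$ for $1\le a<p$. We put
\[
m=\frac1{p-1}=\frac{2d+1}{d-1}>2,\qquad q=\frac m{m-1}\in(p,2).
\]
Under (H1), we take $K_0=K$, $k=0$, $m=4$ and $q=4/3$. All terms involving $k$ are then absent, and no density bound is used.

Let $\I f(t)=\int_0^t\tau^{-1/2}f(t-\tau)\dd\tau$. The $\ell$-th power of $\I$ has kernel
\begin{equation}\label{eq:iter}
\pi^{\ell/2}\tau^{\ell/2-1}/\Gamma(\ell/2).
\end{equation}
This gives the singular Gronwall lemma: if $f,h\ge0$ are bounded and $f\le h+C\I f$, then $f\le h+C'\I h$.

We use two inequalities for martingale differences $D_j$, valid for every $R\ge2$. If the $D_j$ take values in a Hilbert space, the Burkholder--Rosenthal inequality \cite{Pin} states that
\begin{equation}\label{eq:BR}
\E\Big\|\sum_jD_j\Big\|^R\le C_R\,\E\Big(\sum_j\E_{j-1}\|D_j\|^2\Big)^{R/2}+C_R\sum_j\E\|D_j\|^R.
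\end{equation}
If they take values in $L^q$, $1<q\le2$, and $\|D_j\|_q\le d_j$ for constants $d_j$, then \cite{Pis}
\begin{equation}\label{eq:type}
\Big(\E\Big\|\sum_jD_j\Big\|_q^R\Big)^{1/R}\le C_{q,R}\Big(\sum_jd_j^q\Big)^{1/q}.
\end{equation}

For a vector flow $F$, let $(GF)_t=-\int_0^t\dv(g_\tau*F_{t-\tau})\dd\tau$. By It\^o's formula, the marginals of a diffusion with drift $f$ satisfy
\begin{equation}\label{eq:duhamel}
\nu_t=g_t*\nu_0+G(f\nu)_t
\end{equation}
whenever $f\nu$ is a flow.

\subsection{Admissible solutions}

\begin{proposition}\label{prop:exist}
\begin{enumerate}
\item[\textup{(i)}] Under \textup{(H1)}, both \eqref{eq:sys} and \eqref{eq:mv} have unique solutions, and the first is admissible.
\item[\textup{(ii)}] Under \textup{(H2$'$)} and \eqref{eq:div}, an admissible solution exists. Its constant $M$ depends only on $d$, $T$, $\|b\|_\infty$, $\|\bar\rho_0\|_\infty$ and the bounds in \eqref{eq:div}.
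\item[\textup{(iii)}] Under \textup{(H2$'$)}, equation \eqref{eq:mv} has at most one solution with bounded density on $[0,T]$. It has one whenever an admissible solution exists, and then $\bar\rho_t\le M$.
\item[\textup{(iv)}] Let $d\ge2$, let $b$ be Lipschitz and let $\bar\rho_0$ have a density. Let $K$ be a convolution kernel that is bounded and locally Lipschitz outside every neighborhood of $0$, with $x\cdot K(x)\ge0$. Then pathwise uniqueness holds for \eqref{eq:sys}.
\end{enumerate}
\end{proposition}

In the singular case, $\bar\rho$ always denotes the solution in (iii), and all statements, including the well-posedness in Theorem~\ref{thm:main}, refer to an interval $[0,T]$ on which an admissible solution exists. Under \eqref{eq:div} this is every $T$.

\begin{proof}
(i) An equation with bounded Borel drift and identity diffusion matrix has a unique strong solution \cite{Ver}. Apply this to the first $N$ equations. Since $X^1,\dots,X^{i-1}$ are functions of their own data, the solution is admissible. Now let $\nu,\nu'$ be the marginals for the drifts $b+K\rho$ and $b+K\rho'$. By \eqref{eq:duhamel},
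\begin{equation}\label{eq:contr}
\|\nu_t-\nu'_t\|_1\le C\,\I\big(\|\nu-\nu'\|_1+\|\rho-\rho'\|_1\big)(t).
\end{equation}
Hence a power of $\rho\mapsto\nu$ is a contraction.

(ii) Consider first a bounded drift $f=f'+f''$, with $f'$ bounded in $L^r+L^\infty$ and $\dv f''\ge-C$. We bound the density $\nu$ independently of $\|f\|_\infty$. By mollification and \eqref{eq:duhamel}, we may assume smooth data. For $a\ge2$ and $w=\nu^{a/2}$,
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2=-\frac{2(a-1)}a\|\nabla w\|_2^2+(a-1)\int f\cdot\nabla(w^2)\le-\frac12\|\nabla w\|_2^2+Ca^{c}\|w\|_2^2.
\]
Here we integrated the $f''$ term by parts. For $f'$ we used $\|w\|_{2r/(r-2)}\le C\|\nabla w\|_2^{d/r}\|w\|_2^{1-d/r}$ and Young's inequality. Nash's inequality $\|w\|_2^2\le\delta\|\nabla w\|_2^2+C\delta^{-d/2}\|w\|_1^2$ now gives $\frac{\mathrm d}{\mathrm dt}\|\nu\|_a^a\le Ca^{c'}\|\nu\|_{a/2}^a$. So $M_a=\max(1,\|\bar\rho_0\|_\infty,\sup_t\|\nu_t\|_a)$ satisfies $M_a\le(Ca^{c'})^{1/a}M_{a/2}$. Iteration over $a=2^j$ yields $\nu_t\le M$.

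Mollify $K$ in $x$. The new kernels are bounded, and the preceding bound, applied conditionally on $\F_{i-1}$, gives $\nu^i_t\le M$. Fix $a\in(1,p)$. The drifts have bounded $a$-th moments, uniformly in the mollification, so the laws of $(X^i,B^i)_{i\ge1}$ are tight. The Brownian and independence properties pass to any limit point. So does the inequality $\E[Z\psi(X^i_t)]\le M\E[Z]\|\psi\|_1$, where $\psi\ge0$ is continuous with compact support and $Z\ge0$ is a bounded continuous function of the predecessors. Each pair $(X^i_t,X^j_t)$ has density at most $M^2$, and the drifts are uniformly integrable. We may therefore replace $b$ and the kernels by continuous compactly supported functions with a uniformly small error in $L^1(\mathrm dt\otimes\mathbb P)$. This shows that the limit solves \eqref{eq:sys}.

(iii) Estimate \eqref{eq:contr} holds for flows with bounded densities, which gives uniqueness. For existence, note that a drift $b+K\rho$ with $\rho\le2M$ is bounded. By \eqref{eq:duhamel} in $L^\infty$ and \eqref{eq:contr}, a solution with $\bar\rho\le M$ on $[0,t_1]$ extends, with $\bar\rho\le2M$, by a time step independent of $t_1$. Proposition~\ref{prop:flux} below applies on the extended interval, because a bounded solution exists there. It gives $\E\|\nu^i_t-\bar\rho_t\|_1\to0$, so $\bar\rho_t\le M$ on that interval too. Finitely many steps reach $T$.

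(iv) It suffices to exclude collisions. Suppose that $X^1,\dots,X^{i-1}$ never meet. A first collision of $X^i$ then involves a single $X^j$. As long as all other pairs among the first $i$ particles stay a fixed distance apart, $Z=X^i-X^j$ has drift $K(Z)/(i-1)$ plus a bounded term. After removing that term by Girsanov's theorem, $-\log|Z|$ is a local supermartingale. It is bounded below while $Z$ stays bounded, so $Z$ cannot reach $0$.
\end{proof}

\subsection{The linear response}

From now on, in the singular case, $M\ge1$ bounds both $\nu^i_t$ and $\bar\rho_t$. The field $V$ is then bounded. Set
\[
\G=\sum_{\ell\ge0}(GV)^\ell G,\qquad A\gamma=\G(\bar\rho\,K\gamma).
\]
The bound $|\nabla g_\tau|\le C\tau^{-1/2}g_{2\tau}$, the semigroup property and \eqref{eq:iter} show that
\begin{equation}\label{eq:dom}
|(\G F)_t|\le C\int_0^t\tau^{-1/2}g_{2\tau}*|F_{t-\tau}|\dd\tau .
\end{equation}
Moreover, $z=\G F$ is the unique flow with $z=G(Vz+F)$, and
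\begin{equation}\label{eq:weak}
\langle z_t,\varphi\rangle=\int_0^t\big(\langle z_s,L_s\varphi\rangle+\langle F_s,\nabla\varphi\rangle\big)\dd s,\qquad\varphi\in C_c^\infty.
\end{equation}
From \eqref{eq:dom} we get
\begin{equation}\label{eq:Adom}
|(A\gamma)_t|\le C\int_0^t\tau^{-1/2}g_{2\tau}*\big(\|\gamma_{t-\tau}\|_1\bar\rho_{t-\tau}+k*|\gamma_{t-\tau}|\big)\dd\tau .
\end{equation}
We say that a series $\mathsf B=\sum_{\ell\ge0}c_\ell A^\ell$ has \emph{size} $S$ if $|c_\ell|\le S\Theta^\ell$. Here $\Theta$ is a fixed number on which constants may depend.

\begin{lemma}\label{lem:volterra}
Let $\mathsf B$ have size $S$.
\begin{enumerate}
\item[\textup{(i)}] If a norm $\mathsf N$ satisfies $\mathsf N((A\gamma)_t)\le C\I(\mathsf N(\gamma))(t)$ for all $\gamma$, then $\mathsf N((\mathsf B\gamma-c_0\gamma)_t)\le CS\,\I(\mathsf N(\gamma))(t)$. This applies to $\mathsf N=\|\cdot\|_1$.
\item[\textup{(ii)}] $\mathsf B\G F=\G F'$, where $\|F'_t\|_1\le CS\big(\|F_t\|_1+\I(\|F\|_1)(t)\big)$.
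\item[\textup{(iii)}] For $\eps\in(0,1)$, the product $\Pi_{j,N}=\prod_{i=j}^{N-1}(I+A/i)$ has size $e(N/j)^\eps$, with $\Theta=1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by summing \eqref{eq:iter}. For (ii), take $F'=c_0F+\bar\rho K\sum_{\ell\ge0}c_{\ell+1}A^\ell\G F$. In (iii) the coefficients are nonnegative, and $\sum_\ell c_\ell\eps^\ell=\prod_{i=j}^{N-1}(1+\eps/i)\le e(N/j)^\eps$.
\end{proof}

Given $\beta>d/2$, fix $\alpha\in(0,1/2]$ with $\alpha<\beta-d/2$. The Fourier transform gives
\[
\|\delta_x-\delta_y\|_{H^{-\beta}}\le C(|x-y|\wedge1)^\alpha,\qquad
\|g_\tau*\gamma-\gamma\|_{H^{-\beta}}+\tau^{1/2}\|\nabla g_\tau*\gamma\|_{H^{-\beta}}\le C\tau^{\alpha/2}\|\gamma\|_1 .
\]
Since $\G F=G(F+V\G F)$ and $\tau^{(\alpha-1)/2}$ is square integrable near $0$, it follows that
\begin{equation}\label{eq:sob}
\sup_t\|(\G F)_t\|_{H^{-\beta}}^2\le C\int_0^T\|F_t\|_1^2\dd t,\qquad
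\|(\G F)_t-(\G F)_s\|_{H^{-\beta}}\le C|t-s|^{\alpha/2}\sup_r\|F_r\|_1 .
\end{equation}

\subsection{Heat potentials of truncated kernels}

For $\phi\ge0$, let $J_a(\phi)=\int_0^T\tau^{-1/2}\|g_{2\tau}*\phi\|_a\dd\tau$.

\begin{lemma}\label{lem:trunc}
Let $d\ge2$. Suppose that $0\le\phi\le\Lambda^{m/2}$ and $|\{\phi>\lambda\}|\le c\lambda^{-p}$ for all $\lambda>0$. Then, with $C=C(c,d,T)$ and some $\eps_0=\eps_0(d)>0$,
\[
\|\phi\|_q\le C\Lambda^{\frac1{2m}},\qquad J_m(\phi)\le C\Lambda^{\frac1{2q}},\qquad J_\infty(\phi)\le C\Lambda,\qquad J_2(\phi)\le C\Lambda^{\frac1{2m}-\eps_0}.
\]
\end{lemma}

\begin{proof}
For a set $S$ and $a>2$, we have $\|g_{2\tau}*\one_S\|_a\le\min(|S|^{1/a},C|S|\tau^{-\frac d2(1-\frac1a)})$. Splitting the time integral at $|S|^{2/d}$ gives $J_a(\one_S)\le C|S|^{1/a+1/d}$. Write $\phi=\int_0^{\Lambda^{m/2}}\one_{\{\phi>\lambda\}}\dd\lambda$ and use Minkowski's inequality. The first three bounds follow from
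\[
1-\frac pq=\frac1{m^2},\qquad1-\frac pm-\frac pd=\frac1{mq},\qquad1-\frac pd=\frac2m .
\]
Finally, $1/q=(d+2)/(2d+1)<1/2+1/d$. So there is $a\in(p,q)$ with $1/a<1/2+1/d$. Young's inequality gives $J_2(\phi)\le C\|\phi\|_a\le C\Lambda^{\frac m2(1-p/a)}$, which is the last bound.
\end{proof}

\section{The quadratic flux}\label{sec:flux}

In this section, we separate the empirical measure into a martingale sum and an error generated by a quadratic flux. We then find the leading part of that flux and deduce its decay.

\subsection{Finite-particle identities}

Set
\[
\eta^N=\mu^N-\bar\rho,\qquad U^N=K\eta^N,\qquad\xi^i=\delta_{X^i}-\nu^i,\qquad\theta^i=\nu^i-\bar\rho .
\]
The quadratic flux is $Q^N=U^N\theta^{N+1}$ for $N\ge1$, and we put $Q^0=U^0\nu^1$. The quantities $\|U^N_t\nu^{N+1}_t\|_1$ and $\|Q^N_t\|_1$ are bounded by a deterministic constant. By admissibility, \eqref{eq:duhamel} holds for $\nu^{N+1}$ with drift $V+U^N$. Subtracting the equation for $\bar\rho$ gives $\theta^1=\G Q^0$ and
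\begin{equation}\label{eq:theta}
\theta^{N+1}=\G(U^N\nu^{N+1})=A\eta^N+\G Q^N,\qquad N\ge1.
\end{equation}
Hence $(N+1)\eta^{N+1}=(I+A/N)N\eta^N+\xi^{N+1}+\G Q^N$, and so
\begin{equation}\label{eq:split}
\eta^N=\hat\eta^N+\zeta^N,\qquad\hat\eta^N=\frac1N\sum_{j=1}^N\Pi_{j,N}\xi^j,\qquad\zeta^N=\frac1N\sum_{j=1}^N\Pi_{j,N}\G Q^{j-1}.
\end{equation}
The operators are deterministic and $\E_{j-1}\xi^j=0$. Thus $\hat\eta^N$ is a sum of martingale differences. In this section we take $\eps=1/(2m)$ and define
\[
f_N(t)=\sup_{s\le t}\tn{Q^N_s},\qquad\bar f_N(t)=\frac1N\sum_{j=1}^N(N/j)^\eps f_{j-1}(t).
\]
Lemma~\ref{lem:volterra} gives
\begin{equation}\label{eq:zeta}
\|\hat\eta^N_t\|_1+\|\zeta^N_t\|_1\le C,\qquad\tn{\zeta^N_t}\le C\I\bar f_N(t).
\end{equation}

\subsection{The leading part of the flux}\label{sec:leading}

Fix $N$ and a splitting
\[
K=K_0+K_1+K_2,\qquad|K_l(t,x,y)|\le k_l(x-y),\quad0\le k_l\le k\quad(l=1,2),\qquad k_1\le N^m .
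\]
In this subsection, constants depend only on $d,T,M,\|b\|_\infty,\|K_0\|_\infty$ and $\|k\|_1$. The statements hold for $N\ge N_0$, where $N_0$ may also depend on $k$, but not on the splitting.

The first lemma compares the potential of all predecessors with the largest contribution of one of them. No logarithm is lost, which is needed to reach the endpoint.

\begin{lemma}\label{lem:potential}
Let $D(\tau)=\|g_{2\tau}*k_1\|_\infty$. For $t,\tau\in(0,T]$,
\[
\|g_{2\tau}*k_1*\mu^N_t\|_\infty\le C\big(1+D(\tau)/N\big)+H_{t,\tau},\qquad(\E H_{t,\tau}^2)^{1/2}\le CN^{-1}\tau^{-\frac d{2d+2}} .
\]
\end{lemma}

\begin{proof}
Write $Z_j(y)=(g_{2\tau}*k_1)(y-X^j_t)=Z'_j+Z''_j$, where the two terms come from the restrictions of $k_1$ to $\{k\le\sqrt N\}$ and $\{k>\sqrt N\}$. Let $c=1/(4m)$. Since $\|k\one_{\{k>\sqrt N\}}\|_1=O(N^{-1/(2m)})$, we have $N^c\|k\one_{\{k>\sqrt N\}}\|_1\le1$ for large $N$. Put $\vartheta=\min(N^{-1/2},c\log N/D(\tau))$. Then $\vartheta Z'_j\le1$ and $e^{\vartheta Z''_j}\le N^c$, so
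\[
e^{\vartheta Z_j}-1=(e^{\vartheta Z'_j}-1)+e^{\vartheta Z'_j}(e^{\vartheta Z''_j}-1)\le e\vartheta(Z'_j+N^cZ''_j).
\]
With $C_1=eM(\|k\|_1+1)$, both $\E_{j-1}[e^{\vartheta Z_j(y)}-1]$ and $\int(e^{\vartheta Z_j}-1)\dd y$ are at most $C_1\vartheta$. The identity $e^{\vartheta\sum_jZ_j}-1=\sum_j(e^{\vartheta Z_j}-1)e^{\vartheta\sum_{l>j}Z_l}$ and successive conditioning give
\[
\E\int\big(e^{\vartheta\sum_jZ_j}-1\big)\dd y\le NC_1\vartheta e^{NC_1\vartheta}.
\]
Let $\kappa=md+d+1$ and $x_0=C_1N+\kappa\log N/\vartheta$. Then $x_0/N\le C(1+D(\tau)/N)$. Put $h=N^{-1}(\sum_jZ_j-x_0)_+$. Since $(x-x_0)_+\le\vartheta^{-1}e^{-\vartheta x_0}(e^{\vartheta x}-1)$ for $x\ge0$, we get $\E\|h\|_1\le C_1N^{-\kappa}$. The function $h$ has Lipschitz constant at most $CN^m\tau^{-1/2}$. Hence $\|h\|_\infty^{d+1}\le C(N^m\tau^{-1/2})^d\|h\|_1$, and $H_{t,\tau}=\|h\|_\infty$ has the stated properties.
\end{proof}

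Next we introduce the martingale sums. With $c^j=\G(\bar\rho(K_0+K_1)\xi^j)$, set
\[
v=\frac1N\sum_jK_1\xi^j,\quad v'=\frac1N\sum_jK_1(\Pi_{j,N}-I)\xi^j,\quad z=\frac1N\sum_jc^j,\quad z'=\frac1N\sum_j(\Pi_{j,N}-I)c^j .
\]
Let $k^\sharp\ge0$ be any function such that, for all flows $\gamma$,
\begin{equation}\label{eq:sharp}
|\G(\bar\rho K_1\gamma)_t|\le C\int_0^t\tau^{-1/2}g_{2\tau}*k^\sharp*|\gamma_{t-\tau}|\dd\tau .
\end{equation}
By \eqref{eq:dom}, the choice $k^\sharp=k_1$ is always allowed. Define
\[
\mathsf a=N^{-1/m}\|k_1\|_q,\qquad\mathsf b=N^{-1/2}\big(1+J_2(k^\sharp)\big)+N^{-1/q}J_m(k^\sharp).
\]

\begin{lemma}\label{lem:mart}
Assume \textup{(H2$'$)} and let $1/R+1/m=1/2$. Then
\[
(\E\|v_t\|_q^R)^{1/R}\le C\mathsf a,\qquad(\E\|z_t\|_m^m)^{1/m}\le C\mathsf b .
\]
The same bounds hold for $v'_t$ and $z'_t$ with an extra factor $\sqrt t$. Consequently,
\begin{equation}\label{eq:products}
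\tn{v_tz_t}\le C\mathsf{ab},\qquad\tn{v_tz'_t}+\tn{v'_t(z_t+z'_t)}\le C\sqrt t\,\mathsf{ab}.
\end{equation}
\end{lemma}

Under (H1), $v=v'=0$ and \eqref{eq:products} is trivial. The proof uses $K_0$ and $K_1$ only through their majorants, so it also applies to separate summands of these kernels.

\begin{proof}
We have $\|K_1\gamma_t\|_q\le\|k_1\|_q\|\gamma_t\|_1$. Lemma~\ref{lem:volterra} gives $\|((\Pi_{j,N}-I)\xi^j)_t\|_1\le C\sqrt t(N/j)^\eps$. Since $\sum_j(N/j)^{\eps m}\le2N$, the bounds on $v$ and $v'$ follow from \eqref{eq:type}.

Write $J_a=J_a(k^\sharp)$. We have $\|c^j_t\|_1\le C$ and
\[
|c^j_t|\le C\int_0^t\tau^{-1/2}g_{2\tau}*\big(\bar\rho_{t-\tau}+k^\sharp*|\xi^j_{t-\tau}|\big)\dd\tau .
\]
Minkowski's inequality and $\nu^j\le M$ give, for $a=2,m$ and every $x$,
\begin{equation}\label{eq:cj}
\|c^j_t\|_a\le C(1+J_a),\qquad(\E_{j-1}|c^j_t(x)|^2)^{1/2}\le C(1+J_2).
\end{equation}
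Apply \eqref{eq:BR} at each $x$ and integrate. Bounding all but one power of the conditional variance by its supremum, we find
\[
\E\|z_t\|_m^m\le\frac C{N^m}\Big[\big(N(1+J_2)^2\big)^{\frac m2-1}\sum_j\E\|c^j_t\|_2^2+\sum_j\E\|c^j_t\|_m^m\Big]\le C\mathsf b^m .
\]
By \eqref{eq:Adom}, Lemma~\ref{lem:volterra}(i) applies to the norms
\[
\|\gamma\|_1+\|\gamma\|_a\qquad\text{and}\qquad\esssup_\Omega\|\gamma\|_1+\sup_x\esssup_\Omega(\E_{j-1}|\gamma(x)|^2)^{1/2}.
\]
So $(\Pi_{j,N}-I)c^j$ satisfies \eqref{eq:cj} with an extra factor $\sqrt t(N/j)^\eps$, and the same computation bounds $z'$. H\"older's inequality gives \eqref{eq:products}.
\end{proof}

\begin{proposition}\label{prop:leading}
If $J_\infty(k_1)\le N$, then for $t\le T$,
\[
\tn{Q^N_t-v_tz_t}\le C\Big[\|k_2\|_1+\sqrt t\,\mathsf{ab}+\frac{J_\infty(k_1)}Nf_N(t)+\I(f_N+\bar f_N)(t)+\frac{\mathsf a}{\sqrt N}+\frac1N\Big].
\]
\end{proposition}

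\begin{proof}
We drop the index $N$ and write $\theta=\theta^{N+1}$. Let $\chi(s)=\|k_2\|_1+\|\zeta_s\|_1+\|Q_s\|_1$, which is bounded by a constant. By \eqref{eq:theta}, $\theta=A\hat\eta+\G(\bar\rho K\zeta+Q)$. This gives two representations,
\begin{equation}\label{eq:two}
\theta=\G\big(\bar\rho(K_0+K_1)\hat\eta\big)+\G F=z+z'+\G F',\qquad\|F_s\|_1+\|F'_s\|_1\le C\chi(s).
\end{equation}
For the second, commute $A$ with $\Pi_{j,N}$ and apply Lemma~\ref{lem:volterra}(ii) to $\Pi_{j,N}\G(\bar\rho K_2\xi^j)$. With $\bar\theta=N^{-1}\sum_{j\le N}\theta^j$,
\[
Q=(K_2\eta)\theta+(K_0\eta)\theta+(K_1\bar\theta)\theta+v\theta .
\]
We estimate these terms at time $t$.

\smallskip\noindent\emph{The high part.} Since $|\theta|\le M$, we have $\|(K_2\eta)\theta\|_1\le2M\|k_2\|_1$.

\smallskip\noindent\emph{The bounded part.} We have $|K_0\eta|\le|K_0\hat\eta|+C\|\zeta_t\|_1$ and $|K_0\hat\eta|\le C$. The first representation in \eqref{eq:two} and \eqref{eq:dom} bound $\|(K_0\eta)\theta\|_1$ by $C\|\zeta_t\|_1+C\I\chi(t)$ plus
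\[
C\int_0^t\tau^{-1/2}\big\|g_{2\tau}*|K_0\hat\eta_t|\big\|_{L^m(\bar\rho_{t-\tau})}\big\|(K_0+K_1)\hat\eta_{t-\tau}\big\|_{L^q(\bar\rho_{t-\tau})}\dd\tau .
\]
By \eqref{eq:BR}, every moment of $\sqrt NK_0\hat\eta_s(x)$ is bounded uniformly in $s$ and $x$. So the first factor has norm at most $CN^{-1/2}$ in $L^m(\Omega)$. Since $K_1\hat\eta=v+v'$, Lemma~\ref{lem:mart} also gives
\begin{equation}\label{eq:lowdrift}
\big(\E\|(K_0+K_1)\hat\eta_s\|_{L^q(\bar\rho_s)}^R\big)^{1/R}\le C(N^{-1/2}+\mathsf a).
\end{equation}
The integral therefore has norm at most $C(N^{-1}+N^{-1/2}\mathsf a)$ in $L^2(\Omega)$.

\smallskip\noindent\emph{The predictable part.} We have $K_1\bar\theta=v'+K_1\zeta$ and $|K_1\bar\theta|\le M\|k\|_1$. Hence $|K_1\bar\theta|\le\min(|v'|,C)+|K_1\zeta|$. The second representation in \eqref{eq:two} gives
\[
\|(K_1\bar\theta)\theta\|_1\le\|v'(z+z')\|_1+C\I\chi(t)+C\|\zeta_t\|_1 .
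\]

\smallskip\noindent\emph{The martingale part.} Here $v\theta-vz=vz'+v\,\G F'$ and $|v|\le k_1*\mu^N_t+M\|k\|_1$. By \eqref{eq:dom}, the symmetry of $g_{2\tau}$ and Lemma~\ref{lem:potential},
\[
\|v\,\G F'\|_1\le C\int_0^t\tau^{-1/2}\Big(1+\frac{D(\tau)}N\Big)\chi(t-\tau)\dd\tau+C\int_0^t\tau^{-1/2}H_{t,\tau}\dd\tau .
\]
The last integral has norm at most $C/N$ in $L^2(\Omega)$.

\smallskip\noindent\emph{Conclusion.} By \eqref{eq:zeta}, $(\E\chi(s)^2)^{1/2}\le\|k_2\|_1+C\I\bar f_N(s)+f_N(s)$, and the right side is nondecreasing. Take $L^2(\Omega)$ norms in the four estimates and use \eqref{eq:products}.
\end{proof}

\subsection{Decay of the flux}

\begin{proposition}\label{prop:flux}
Under Assumption~H, $f_N(T)=o(N^{-1/2})$. Under \textup{(H2$'$)}, $f_N(T)=O(N^{-1/2})$. In both cases,
\begin{equation}\label{eq:small}
\sup_{t\le T}\E\|U^N_t\nu^{N+1}_t\|_1\to0,\qquad\sup_{t\le T}\E\|\theta^N_t\|_1\to0 .
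\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ and $\lambda=(\delta N)^{m/2}$. Let $K_1$ and $K_2$ be the restrictions of $K-K_0$ to $\{k(x-y)\le\lambda\}$ and to its complement. Define $k_1,k_2$ likewise, and take $k^\sharp=k_1$. Lemma~\ref{lem:trunc} gives
\[
J_\infty(k_1)\le C\delta N,\qquad\mathsf a=O(N^{-\frac1{2m}}),\qquad\mathsf b=O(N^{-\frac1{2q}}),
\]
and $\|k_2\|_1=O(\lambda^{1-p})=O(N^{-1/2})$. In particular $\mathsf{ab}=O(N^{-1/2})$. Under \eqref{eq:tail}, the same integrations of the distribution function give $o$ in place of $O$ for $\mathsf a$ and $\|k_2\|_1$. Under (H1), these two quantities vanish.

Fix $\delta$ so small that the term containing $J_\infty$ in Proposition~\ref{prop:leading} can be absorbed. With \eqref{eq:products}, we obtain for large $N$
\[
f_N\le\epsilon_NN^{-1/2}+C\I(f_N+\bar f_N).
\]
Here $\epsilon_N$ is bounded, and it tends to zero under Assumption~H. Put $x_N=\sqrt{N+1}\sup_te^{-\omega t}f_N(t)$. For this weighted supremum, $\I$ has norm at most $\sqrt{\pi/\omega}$. Since $\eps\le1/4$, a large choice of $\omega$ gives
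\[
x_N\le C\epsilon_N+\frac1{8N}\sum_{j=1}^N(N/j)^{3/4}x_{j-1}.
\]
Now $\sum_j(N/j)^{3/4}\le4N$, so $(x_N)$ is bounded by induction. The same inequality then gives $\limsup x_N\le C\limsup\epsilon_N+\frac12\limsup x_N$. This proves the bounds on $f_N$.

Finally, $\|U^N\nu^{N+1}\|_1\le\|Q^N\|_1+\|(K_0+K_1)\hat\eta^N\|_{L^q(\bar\rho)}+C\|k_2\|_1+C\|\zeta^N\|_1$ at each time. The first limit in \eqref{eq:small} follows from \eqref{eq:lowdrift} and \eqref{eq:zeta}. The second follows from \eqref{eq:theta}.
\end{proof}

\section{Limit identification and tightness}\label{sec:clt}

In this section, Assumption~H is in force. We replace each fluctuation field by a martingale sum, compute its limiting covariance, and prove tightness in $E_\beta$.

\subsection{Reduction to a martingale sum}

For a weight $h$, let $Y^N(h)=N^{-1/2}\sum_ih(i/N)(\delta_{X^i}-\bar\rho)$ and $(\mathsf T_Nh)(j/N)=\sum_{i=j+1}^Nh(i/N)/(i-1)$. Inserting \eqref{eq:theta} and exchanging the sums, we get
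\[
Y^N(h)=\frac1{\sqrt N}\sum_ih(i/N)(\xi^i+\G Q^{i-1})+AY^N(\mathsf T_Nh).
\]
Since $\mathsf T_N^N=0$, iteration gives
\[
Y^{N,n}=\hat Y^{N,n}+\frac1{\sqrt N}\sum_i\mathsf B_i\G Q^{i-1},\qquad\hat Y^{N,n}=\frac1{\sqrt N}\sum_i\mathsf B_i\xi^i,\qquad\mathsf B_i=\sum_{\ell\ge0}(\mathsf T_N^\ell h_n)(i/N)A^\ell .
\]
For every $\eps>0$ we have $h_n(u)\le\eps^{-n}u^{-\eps}$, and $\mathsf T_Nu^{-\eps}\le(2/\eps)u^{-\eps}$ on the grid. Thus $\mathsf B_i$ has size $\eps^{-n}(N/i)^\eps$. Take $\eps=1/4$. By Lemma~\ref{lem:volterra}(ii) and Proposition~\ref{prop:flux}, $Y^{N,n}-\hat Y^{N,n}=\G F^N$ with
\[
\sup_t\tn{F^N_t}\le\frac{C_n}{\sqrt N}\sum_i(N/i)^{1/4}f_{i-1}(T)\to0 .
\]
By \eqref{eq:dom} and \eqref{eq:sob},
\begin{equation}\label{eq:reduce}
\sup_t\tn{Y^{N,n}_t-\hat Y^{N,n}_t}\to0,\qquad\E\sup_t\|Y^{N,n}_t-\hat Y^{N,n}_t\|^2_{H^{-\beta}}\to0 .
\end{equation}

\subsection{The Gaussian limit}

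Let $\bar\Omega$ be the probability space carrying $(\bar X,B)$. Let $\mathbb W$ be an isonormal Gaussian process on $L^2((0,1)\times\bar\Omega)$. Define
\begin{equation}\label{eq:Y}
\langle Y^n_t,\varphi\rangle=\mathbb W\big(\langle\Xi^n_t,\varphi\rangle\big),\qquad\Xi^n(u)=\sum_{\ell\ge0}h_{n+\ell}(u)A^\ell(\delta_{\bar X}-\bar\rho).
\end{equation}
Lemma~\ref{lem:volterra} gives $\|\Xi^n_t(u)\|_1\le C4^nu^{-1/4}$. So \eqref{eq:Y} makes sense for bounded Borel $\varphi$, and Definition~\ref{def:hier}(i) holds.

\begin{proposition}\label{prop:fdd}
For bounded Borel test functions, the finite-dimensional laws and the covariances of the variables $\langle\hat Y^{N,n}_t,\varphi\rangle$ converge to those of \eqref{eq:Y}.
\end{proposition}

\begin{proof}
We first compare two-time marginals. Fix $s$ and $|\varphi|\le1$. For $t\ge s$, put $\pi_t=\E_{i-1}[\varphi(X^i_s)\delta_{X^i_t}]$ and $\bar\pi_t=\E[\varphi(\bar X_s)\delta_{\bar X_t}]$. These flows satisfy \eqref{eq:duhamel} from time $s$, with drifts $V+U^{i-1}$ and $V$. Moreover $|\pi_t|\le\nu^i_t$ and $\|\pi_s-\bar\pi_s\|_1\le\|\theta^i_s\|_1$. The singular Gronwall lemma, \eqref{eq:theta} and H\"older's inequality give
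\[
\|\pi_t-\bar\pi_t\|_1\le C\Big(\int_0^T\|U^{i-1}_r\nu^i_r\|_1^3\dd r\Big)^{1/3}.
\]
The right side does not depend on $s,t,\varphi$. The integrand is bounded, so the right side tends to zero in $L^1(\Omega)$ by \eqref{eq:small}.

For $\ell\ge1$, Fubini's theorem and \eqref{eq:Adom} give $\langle(A^\ell\gamma)_t,\varphi\rangle=\int_0^t\langle\gamma_s,\psi_s\rangle\dd s$, with deterministic Borel functions $|\psi_s|\le C(t-s)^{-1/2}$. Therefore, for all $\ell,\ell'\ge0$,
\[
\E_{i-1}\big[\langle(A^\ell\xi^i)_t,\varphi\rangle\langle(A^{\ell'}\xi^i)_{t'},\varphi'\rangle\big]
\]
converges in $L^1(\Omega)$, as $i\to\infty$, to the corresponding expectation with $\delta_{\bar X}-\bar\rho$ in place of $\xi^i$.

By induction on $\ell$ and Riemann summation, $\mathsf T_N^\ell h_n-h_{n+\ell}\to0$ uniformly on the grid points of any compact subset of $(0,1]$. The size bound with $\eps=1/4$ and \eqref{eq:iter} make the contributions of large $\ell$ and of small $i/N$ uniformly small. So the summed conditional covariances of the increments of $\hat Y$ converge in $L^1(\Omega)$ to the covariances of \eqref{eq:Y}. The increments are bounded by $C_nN^{-1/4}$. A martingale array with uniformly vanishing increments, whose summed conditional variances converge in probability to a constant, is asymptotically centered normal with that variance \cite[Corollary~3.1]{HH}. Apply this to linear combinations.
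\end{proof}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
For each $n$ and $\beta>d/2$, the sequence $(\hat Y^{N,n})_N$ is tight in $E_\beta$.
\end{proposition}

\begin{proof}
Fix $a\in(1,p)$ under (H2), and $a=2$ under (H1). Given $\F_{i-1}$, the drift of $X^i$ has a bounded $a$-th moment. Hence
\begin{equation}\label{eq:incr}
\E_{i-1}|X^i_t-X^i_s|\le C|t-s|^{1/2},\qquad\E_{i-1}\big(|X^i_t-X^i_s|\wedge1\big)^4\le C|t-s|^a .
\end{equation}
Let $R=4/\alpha$ and $\eps=1/(2R)$. We can write $\mathsf B_i\xi^i=h_n(i/N)\xi^i+\G F$ with $\sup_t\|F_t\|_1\le C_n(N/i)^\eps$. By \eqref{eq:sob} and \eqref{eq:incr},
\[
\|(\mathsf B_i\xi^i)_t-(\mathsf B_i\xi^i)_s\|_{H^{-\beta}}\le C_n(N/i)^\eps\Big(|t-s|^{\alpha/2}+(|X^i_t-X^i_s|\wedge1)^\alpha\Big).
\]
Since $2\alpha\le1$, inequalities \eqref{eq:BR} and \eqref{eq:incr} give $\E\|\hat Y^{N,n}_t-\hat Y^{N,n}_s\|^R_{H^{-\beta}}\le C_n|t-s|^a$. As $a>1$, Kolmogorov's criterion gives equicontinuity in probability.

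It remains to prove tightness at a fixed time. Let $(\phi_j)$ be an orthonormal basis of $H^\beta\subset C_b$. Apply Proposition~\ref{prop:fdd} to sines and cosines, and use dominated convergence in the Fourier variable. This gives
\[
\E\|\hat Y^{N,n}_t\|^2_{H^{-\beta}}\to\int_0^1\E\|\Xi^n_t(u)\|^2_{H^{-\beta}}\dd u=\sum_j\E\langle Y^n_t,\phi_j\rangle^2<\infty .
\]
The second moment of each coordinate also converges. So $\limsup_N\sum_{j>J}\E\langle\hat Y^{N,n}_t,\phi_j\rangle^2\to0$ as $J\to\infty$, which implies tightness in $H^{-\beta}$.
\end{proof}

\section{Uniqueness and proof of the central limit theorem}\label{sec:uniq}

In this section, we check that \eqref{eq:Y} is the only solution of the hierarchy, and we assemble the preceding results.

\begin{proposition}\label{prop:uniq}
The family \eqref{eq:Y} solves the logarithmic hierarchy. A solution is determined by its data, and $\langle Y^n_t,\varphi\rangle$ lies in the closed linear span of the data up to time $t$.
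\end{proposition}

\begin{proof}
Apply It\^o's formula to the term $\ell=0$ of $\Xi^n$, and \eqref{eq:weak} to the other terms. Since $\Xi^n=h_n(\delta_{\bar X}-\bar\rho)+A\Xi^{n+1}$, we obtain \eqref{eq:hier} with
\[
\mathcal M^n_t(\varphi)=\mathbb W\Big(h_n\int_0^t\nabla\varphi(\bar X_s)\cdot\mathrm dB_s\Big).
\]
The stochastic integral is orthogonal to functions of $\bar X_0$, and $\int_0^1h_nh_{n'}=\binom{n+n'}n$. So the data have the prescribed law.

Let $Z$ be the difference of two solutions with the same data. By Definition~\ref{def:hier}(i), its equation extends to $C_b^2$ test functions. Testing with $g_{t-s}*\varphi$, where $\varphi\in C_c^\infty$, gives
\[
\langle Z^n_t,\varphi\rangle=\int_0^t\big(\langle Z^n_s,V_s\cdot\nabla g_{t-s}*\varphi\rangle+\langle Z^{n+1}_s,\mathcal K_s(g_{t-s}*\varphi)\rangle\big)\dd s .
\]
Let $y_n(t)$ be the operator norm of $Z^n_t$. By continuity under bounded pointwise convergence, it can be computed on $C_c^\infty$. Thus $y_n\le C\I(y_n+y_{n+1})$. The bounded function $y=\sum_n(2C_*)^{-n}y_n$ then satisfies $y\le C\I y$, so $y=0$.

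Finally, project $Y$ orthogonally onto the closed span of the data up to time $t$. The result is a solution on $[0,t]$ with the same data, so it equals $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:uniq} gives the assertions on the hierarchy. By \eqref{eq:reduce} and Proposition~\ref{prop:tight}, each coordinate of $(Y^{N,n})_{n\ge0}$ is tight in $E_\beta$. The family is therefore tight in the countable product. By \eqref{eq:reduce} and Proposition~\ref{prop:fdd}, its finite-dimensional laws converge to those of $Y$, for all bounded Borel test functions. This identifies the limit and shows that $Y$ has a version in $E_\beta^{\mathbb N_0}$.
\end{proof}

\section{Failure at the critical singularity}\label{sec:sharp}

In this section, we prove Theorem~\ref{thm:sharp}. The kernel is a radial repulsion plus divergence-free fields placed at widely separated scales. The repulsion depletes the density near each predecessor, and the divergence-free field turns this depletion into a net flux.

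\subsection{Construction of the kernel}

Let $d\ge4$. Then $\sigma\le d-1$, $m\le3$, $d-\sigma=(\sigma-1)/2$ and $\sigma/(\sigma-1)=m/2$. Put
\[
\Phi(x)=\frac{|x|^{1-\sigma}}{\sigma-1},\qquad K^{\mathrm R}=-\nabla\Phi=\frac x{|x|^{\sigma+1}},
\]
so that $\dv K^{\mathrm R}\ge0$. Choose a smooth divergence-free field $\Psi$, supported in $\{1<|x|<2\}$, with
\begin{equation}\label{eq:Psi}
\int\Psi\,\Phi\dd x=(1,0,\dots,0).
\end{equation}
A multiple of $(\partial_2\phi,-\partial_1\phi,0,\dots,0)$ works, where $\phi$ is $x_2$ times a nonnegative radial bump; this is checked by integrating by parts. For a large constant $L$, set
\[
K=K^{\mathrm R}+L\sum_{i\ge1}\Psi_i,\qquad\Psi_i(x)=r_i^{-\sigma}\Psi(x/r_i),\qquad r_{i+1}=e^{-1/r_i},
\]
and $K(0)=0$. We take $r_1\le1/4$ so small that $L\sum_i\|\Psi_i\|_1\le1$. The supports of the $\Psi_i$ are disjoint. Hence $|K|\le C_L|x|^{-\sigma}$, and $\dv K\ge0$.

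Let $b(t,\cdot)=-K*g_{1+t}$. Then $\bar\rho_t=g_{1+t}$, $V=0$ and $\G=G$. Condition (H2$'$) holds with
\[
K_0=K^{\mathrm R}\one_{\{|x|>1\}},\qquad k=|x|^{-\sigma}\one_{\{|x|\le1\}}+L\sum_i|\Psi_i| .
\]
Take the admissible solution of Proposition~\ref{prop:exist}(ii). The numbers $M$, $\|b\|_\infty$, $\|K_0\|_\infty$ and $\|k\|_1$ are bounded independently of $L$. So are the constants of Subsection~\ref{sec:leading}. Below, $C$ is independent of $L$, while $C_L$ may depend on it.

For a large index $i$, put $r=r_i$, $r'=L^{-1/(\sigma-1)}r$ and $N_i=\lceil L^{7/5}r^{1-\sigma}\rceil$. We consider $N_i\le N<2N_i$, so that
\begin{equation}\label{eq:scales}
\tfrac14L^{-7/5}N\le r^{1-\sigma}\le L^{-7/5}N,\qquad(r')^{1-\sigma}=Lr^{1-\sigma}.
\end{equation}
With $A^{\mathrm R}\gamma=G\big(\bar\rho\,((K^{\mathrm R}\one_{\{|x|\ge r'\}})*\gamma)\big)$, define
\[
v^*=\frac LN\sum_{j\le N}\Psi_i*\xi^j,\qquad z^*=\frac1N\sum_{j\le N}A^{\mathrm R}\xi^j .
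\]

\subsection{The two-particle contribution}

\begin{lemma}\label{lem:isolate}
For every large $L$ there is $t_0\in(0,T]$ such that, for large $i$, $N_i\le N<2N_i$ and $t\le t_0$,
\[
\E\|Q^N_t-v^*_tz^*_t\|_1\le CL^{7/30}N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Use the splitting with $K_1=K^{\mathrm R}\one_{\{r'\le|x|\le1\}}+L\sum_{l\le i}\Psi_l$. Let $k_1$ be the corresponding part of $k$, and $k_2=k-k_1$. Put $w_\varrho=|x|^{-\sigma}\one_{\{\varrho\le|x|\le1\}}$. Lemma~\ref{lem:trunc} applies to $w_\varrho$ with $\Lambda=\varrho^{1-\sigma}$, and $k_1\le w_{r'}+CLw_r\le N^m$ for large $i$. With \eqref{eq:scales}, this gives
\[
J_\infty(k_1)\le CL^{-2/5}N,\qquad\mathsf a\le CL^{1-\frac7{10m}}N^{-\frac1{2m}},\qquad\|k_2\|_1\le CL^{1/5}N^{-1/2}.
\]
In the last bound, the radial part contributes $C(r')^{d-\sigma}$, and the scales $l>i$ contribute less than any power of $N$.

The field $x\mapsto\int\Psi_l(x-y)\bar\rho_s(y)\gamma(\mathrm dy)$ is divergence free, so $G$ annihilates it. In $G(\bar\rho\,\Psi_l*\gamma)$ we may therefore replace $\bar\rho_s(x)$ by $\bar\rho_s(x)-\bar\rho_s(y)$. Since $\bar\rho$ is Lipschitz, \eqref{eq:sharp} holds with $k^\sharp=w_{r'}+L|x|w_r$. For every $\delta>0$ we have $|x|w_r\le\delta w_r+\delta^{-\sigma}\one_{\{|x|\le1\}}$. So the fields $\Psi_l$ contribute only $o(N^{-1/(2q)})$ to $\mathsf b$. For large $i$, using $m\le3$,
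\[
\mathsf b\le CL^{-\frac1{5q}}N^{-\frac1{2q}},\qquad\mathsf{ab}\le CL^{\frac45-\frac1{2m}}N^{-1/2}\le CL^{19/30}N^{-1/2}.
\]

By Proposition~\ref{prop:flux}, $\sqrt t\,\mathsf{ab}+\I(f_N+\bar f_N)(t)\le C_L\sqrt t\,N^{-1/2}$. Choose $t_0$ with $C_L\sqrt{t_0}\le1$. For $t\le t_0$, Proposition~\ref{prop:leading} now reads
\[
\tn{Q^N_t-v_tz_t}\le CL^{1/5}N^{-1/2}+CL^{-2/5}f_N(t_0).
\]
For large $L$, this and \eqref{eq:products} give $f_N(t_0)\le CL^{19/30}N^{-1/2}$. Substituting back, $\tn{Q^N_t-v_tz_t}\le CL^{7/30}N^{-1/2}$.

It remains to compare $vz$ with $v^*z^*$. The scales $l<i$ are bounded by $C_L(\log N)^\sigma$, so the kernel of $v-v^*$ has $L^q$ norm at most $CN^{1/(2m)}$. Lemma~\ref{lem:mart} gives $\E\|(v_t-v^*_t)z_t\|_1\le CN^{-1/2}$. The difference $z-z^*$ involves only the fields $\Psi_l$, so the same lemma gives $\E\|v^*_t(z_t-z^*_t)\|_1=o(N^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:pair}
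Let $\varphi\in C_c^\infty$ and $t\in(0,T]$. As $i\to\infty$, uniformly for $N_i\le N<2N_i$,
\[
\frac N{Lr^{d+1-2\sigma}}\,\E\int z^*_t\,v^*_t\cdot\nabla\varphi\dd x\to-\int\bar\rho_t^2\,\partial_1\varphi\dd x .
\]
The left side is bounded uniformly in $t$, $i$ and $N$.
\end{lemma}

\begin{proof}
By orthogonality of martingale differences, the expectation equals
\[
\frac L{N^2}\sum_{j\le N}\E\int(A^{\mathrm R}\xi^j)_t\,(\Psi_i*\xi^j_t)\cdot\nabla\varphi\dd x .
\]
The functions $A^{\mathrm R}\nu^j$ and $\Psi_i*\nu^j$ are bounded, and both factors are bounded in $L^1$. Replacing $\xi^j$ by $\delta_{X^j}$ therefore changes each summand by $O(1)$. This is negligible, because $r^{d+1-2\sigma}\to\infty$.

Let $\tilde K=K^{\mathrm R}\one_{\{|x|\ge r'/r\}}$, which does not depend on $i$, and let $Z_\tau=(X^j_t-X^j_{t-r^2\tau})/r$. Rescale space by $r$ around $X^j_t$, and time by $r^2$. The $j$-th summand becomes $-r^{d+1-2\sigma}$ times
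\[
\E\int_0^{t/r^2}\!\!\iint\big[\Psi(x)\cdot\nabla\varphi(X^j_t+rx)\big]\big[\nabla g_\tau(x-y)\cdot\tilde K(y+Z_\tau)\big]\bar\rho_{t-r^2\tau}(X^j_t+ry)\dd y\dd x\dd\tau .
\]
We have $|\nabla g_\tau|*|\tilde K|\le C_L\min(\tau^{-1/2},\tau^{-(1+\sigma)/2})$, which is integrable on $(0,\infty)$. This gives the uniform bound and permits dominated convergence.

Fix $\tau$. The drift of $X^j$ has bounded mean size, so $Z_\tau$ differs by $O(r)$ in $L^1(\Omega)$ from a rescaled Brownian increment. That increment is independent of $X^j_{t-r^2\tau}=X^j_t-rZ_\tau$. By \eqref{eq:small}, the law of $(X^j_t,Z_\tau)$ therefore tends to $\bar\rho_t\otimes g_\tau$ as $i,j\to\infty$. The last display converges to
\[
\Big(\int\bar\rho_t^2\,\nabla\varphi\Big)\cdot\int\Psi(x)\int_0^\infty\dv(g_{2\tau}*\tilde K)(x)\dd\tau\dd x .
\]
Now $\tilde K=-\nabla\tilde\Phi$, where $\tilde\Phi$ is the continuous function that equals $\Phi$ for $|x|\ge r'/r$ and is constant inside that ball. So $\dv(g_{2\tau}*\tilde K)=-\partial_\tau(g_{2\tau}*\tilde\Phi)$, and the integral over $\tau$ equals $\tilde\Phi$. On the support of $\Psi$ we have $\tilde\Phi=\Phi$. Use \eqref{eq:Psi} and average over $j\le N$.
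\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\varphi=x_1\varphi_0$, where $\varphi_0\in C_c^\infty$ is nonnegative and nonzero. Then
\[
\int\bar\rho_t^2\,\partial_1\varphi=\frac2{1+t}\int\bar\rho_t^2\,x_1^2\varphi_0\ge c_0>0\qquad\text{on }[0,T].
\]
By \eqref{eq:scales}, $Lr^{d+1-2\sigma}/N=L(r^{1-\sigma})^{1/2}/N\ge\frac12L^{3/10}N^{-1/2}$. Since $3/10>7/30$, Lemmas~\ref{lem:isolate} and~\ref{lem:pair} allow us to fix $L$, and then $t_0$, such that
\begin{equation}\label{eq:bias}
\int_0^{t_0}\E\langle Q^N_t,\nabla\varphi\rangle\dd t\le-t_0N^{-1/2}\qquad\text{for }N_i\le N<2N_i\text{ and all large }i .
\end{equation}

By \eqref{eq:split}, \eqref{eq:zeta} and Proposition~\ref{prop:flux}, the variables $\langle Y^{N,0}_t,\psi\rangle=\sqrt N\langle\eta^N_t,\psi\rangle$ are bounded in $L^2(\Omega)$ by $C_L\|\psi\|_\infty$. Suppose that their means tend to zero for all $t\le t_0$ and $\psi\in C_c^\infty$. By density, the same then holds for every continuous $\psi$ vanishing at infinity, and in particular for $\psi=\mathcal K_t\varphi$. By \eqref{eq:theta} and \eqref{eq:weak},
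\[
\int_0^{t_0}\langle Q^N_t,\nabla\varphi\rangle\dd t=\langle\theta^{N+1}_{t_0},\varphi\rangle-\int_0^{t_0}\big(\langle\theta^{N+1}_t,\tfrac12\Delta\varphi\rangle+\langle\eta^N_t,\mathcal K_t\varphi\rangle\big)\dd t .
\]
Take expectations and sum over $N_i\le N<2N_i$. We have $\sum_N\E\theta^{N+1}=2N_i\E\eta^{2N_i}-N_i\E\eta^{N_i}$. By dominated convergence, the right side sums to $o(\sqrt{N_i})$. By \eqref{eq:bias}, the left side sums to at most $-t_0\sqrt{N_i/2}$. This contradiction gives the required $t$ and $\psi$. Since the sequence is bounded in $L^2(\Omega)$, convergence in law to a centered variable would force its means to tend to zero.
\end{proof}

\end{document}
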